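\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\AIC}{\mathrm{AIC}}
\newcommand{\GCV}{\mathrm{GCV}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\textbf{Optimal Selection of the Smoothing Parameter in Generalized Spatial Regression and Other Penalized Likelihood Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the choice of smoothing parameters in penalized likelihood regression for exponential family data. We prove that Akaike's criterion, computed with the effective degrees of freedom, attains the Kullback--Leibler loss of the best smoothing parameter, up to a factor tending to one and a polylogarithmic remainder. The inequality holds in finite samples, with absolute constants, for general quadratic penalties with one or several parameters. It assumes small leverages, but neither smoothness nor a correctly specified linear predictor. For spatial regression with differential regularization, we verify the leverage condition above an explicit value of the smoothing parameter, on every triangulation and for every set of data locations or regions. In contrast with the Gaussian case, generalized cross-validation is not optimal in any of its three usual forms. The original form, due to O'Sullivan, Yandell and Raynor, is inconsistent; for gamma data this happens at every non-constant field of finite roughness.
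\end{abstract}

\section{Introduction and motivation}

We show that the amount of smoothing in a penalized likelihood fit can be chosen from non-Gaussian data almost as well as if the truth were known, and we determine which of the usual criteria achieve this. To see the problem, consider the analysis of crime counts in Portland by Wilhelm and Sangalli (2016). Their method, GSR-PDE, extends Sangalli et al.\ (2013) to exponential families. It penalizes the Laplacian of a spatial field over a triangulation that follows the river and the bridges of the city. The resulting map depends on a smoothing parameter $\lambda$, which they choose by generalized cross-validation (GCV). The districts and the triangles are irregular, and the smoothness of the field is unknown. Is the selected map nearly the best one that the method can produce? The same question arises for every generalized additive model.

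For Gaussian data the answer is classical. Li (1986) proved that Mallows' criterion and the GCV of Craven and Wahba (1979) are asymptotically optimal, and Kneip (1994) gave a finite-sample inequality for the former. These proofs use the linearity of the fit in the data. For exponential families, O'Sullivan, Yandell and Raynor (1986) proposed a GCV score based on the Pearson statistic. Gu (1992) and Xiang and Wahba (1996) proposed alternatives that did better in simulations. Criteria based on the deviance, including Akaike's criterion (AIC), are described by Hastie and Tibshirani (1990) and Wood (2006, 2008). The support for these rules has been largely heuristic or numerical. Rates of convergence are usually proved for a deterministic $\lambda$; see Cox and O'Sullivan (1990), Marteau-Ferey et al.\ (2019) and, for penalized least squares with differential regularization, Arnone et al.\ (2022). Flynn et al.\ (2013) prove efficiency of AIC for variable selection penalties, when the fit stays close to an unpenalized one.

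The closest earlier result that we know is due to Bach (2010), whose self-concordance inequalities we use. For a fixed $\lambda$ in a correctly specified logistic ridge regression, he shows that AIC accurately estimates the loss, and he points out that this can lead to oracle inequalities. His hypothesis requires the product of the largest leverage and the total risk to be small. This allows only $o(\sqrt n)$ degrees of freedom and a small bias. A selection rule, however, must also assess the rough fits and the heavily biased ones.

Here we remove the risk from the hypothesis. Our oracle inequality is uniform in $\lambda$, permits any bias, and for balanced designs permits $o(n/\log n)$ degrees of freedom. The proof does not localize the estimator. It rests on an exact identity in which the whole effect of nonlinearity is bounded, in $\ell_1$ norm, by the loss itself. We then show that the Gaussian optimality theorem for GCV does not extend.

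Section \ref{sec:model} describes the model and the criteria. Section \ref{sec:aic} states the oracle inequalities, and Section \ref{sec:fem} applies them to finite elements, for geostatistical and areal data. Section \ref{sec:gcv} concerns GCV, and Section \ref{sec:disc} lists limitations and open directions. The proofs are in the appendices.

\section{Model and selection criteria}\label{sec:model}

Let $Y_1,\dots,Y_n$ be independent, with densities $\exp\{y\theta_i-b_i(\theta_i)\}$ in nondegenerate natural exponential families with open parameter spaces. Put $\mu_i=b_i'(\theta_i)$, $w_i=b_i''(\theta_i)$ and $W=\mathrm{diag}(w_i)$. Exposures and numbers of trials are included in $b_i$. So is a scale parameter $\phi$, after replacing $Y_i$ by $Y_i/\phi$. We fix $\kappa\ge0$ and an interval $I$ within the parameter spaces such that, for all $i$,
\begin{equation}\label{eq:sc}
|b_i'''|\le\kappa\, b_i''\ \text{ on } I,\qquad \theta_i+s\in I\ \text{ whenever }\kappa|s|\le1 .
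\end{equation}
One can take $I=\R$, with $\kappa=0$ for Gaussian data and $\kappa=1$ for Poisson or binomial data. For gamma data whose means before rescaling are at most $M/2$, take $I=(-\infty,-1/M]$ and $\kappa=2M$. Any other family is covered by a compact $I$ and a large enough $\kappa$.

Let $Z$ be a fixed $n\times p$ matrix. Let $P_\lambda$, $\lambda\in\Lambda$, be symmetric positive semidefinite matrices with $Z^\top Z+P_\lambda$ invertible. With $\ell(\vartheta)=\sum_i\{y_i\vartheta_i-b_i(\vartheta_i)\}$, the fit is
\[
\hat\theta_\lambda=Z\hat c_\lambda,\qquad \hat c_\lambda=\arg\max_c\big\{\ell(Zc)-\tfrac12c^\top P_\lambda c\big\}.
\]
The vector $\theta$ need not belong to the range of $Z$. We consider two kinds of penalty:
\begin{itemize}
\item[(P1)] $P_\lambda=\lambda P$ with $\Lambda\subset(0,\infty)$; we then set $k=1$;
\item[(P2)] the entries of $P_\lambda$ are polynomials in $\lambda\in\Lambda\subset\R^k$.
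\end{itemize}
Smoothing splines reduce to (P1) by minimizing the penalty for given fitted values. Case (P2) includes additive models, where $P_\lambda=\sum_j\lambda_jP_j$, and differential penalties whose anisotropy or transport coefficients are also to be tuned.

We call $\lambda$ \emph{admissible} if the fit exists and all its entries lie in $I$. This can be checked from the data, and for $I=\R$ it only means existence. The loss is the Kullback--Leibler divergence
\[
L(\lambda)=\sum_i d_i,\qquad d_i=b_i(\hat\theta_{\lambda,i})-b_i(\theta_i)-\mu_i(\hat\theta_{\lambda,i}-\theta_i).
\]
It is not divided by $n$, so consistency means $L=o(n)$.

For a positive diagonal matrix $U$, put $\Sigma_\lambda(U)=Z(Z^\top UZ+P_\lambda)^{-1}Z^\top$. Let $\hat\mu_i$, $\hat w_i$ and $\hat W$ be the fitted means and weights. The effective degrees of freedom, the deviance and the Pearson statistic are
\[
\tau(\lambda)=\tr\{\hat W\Sigma_\lambda(\hat W)\},\qquad D(\lambda)=2\{\sup\ell-\ell(\hat\theta_\lambda)\},\qquad \Pe(\lambda)=\sum_i\frac{(y_i-\hat\mu_i)^2}{\hat w_i}.
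\]
We study $\AIC=D+2\tau$ and the three scores
\[
\GCV_{\rm P}=\frac{n\,\Pe}{(n-\tau)^2},\qquad \GCV_{\rm D}=\frac{nD}{(n-\tau)^2},\qquad \GCV_{\rm R}=\frac{n\|y-\hat\mu\|^2}{(n-\tau)^2}.
\]
They appear, respectively, in O'Sullivan et al.\ (1986), Hastie and Tibshirani (1990), and Wilhelm and Sangalli (2016). All are evaluated at the converged fit, as in the scheme known as outer iteration.

\section{Oracle inequalities for Akaike's criterion}\label{sec:aic}

Let $N$ be any upper bound for $n$, $p$, $\kappa$, all $w_i$, $1/w_i$ and $|\theta_i|$, and the degrees in (P2). Put
\[
t=k\log N,\qquad \Sigma_\lambda=\Sigma_\lambda(W),\qquad H_\lambda=W^{1/2}\Sigma_\lambda W^{1/2},\qquad v_\lambda=\tr H_\lambda^2 .
\]
In typical applications $t$ is of order $\log n$. Our leverage condition is that, for all $\lambda\in\Lambda$,
\begin{equation}\label{eq:lev}
\kappa^2\max_i(\Sigma_\lambda)_{ii}\le\frac{\eta^2}{t},\qquad \kappa^2\sum_iw_i(\Sigma_\lambda)_{ii}^2\le\eta^2v_\lambda+t^2 .
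\end{equation}
Throughout, $1/N\le\eta\le\eta_0$, where $\eta_0$ is a small absolute constant; in particular $t\ge3$. Unless stated otherwise, $C$ denotes an absolute constant.

\begin{theorem}\label{th:main}
Assume \eqref{eq:sc} and \eqref{eq:lev}. Assume either (P1), or (P2) together with $\kappa|s-s'|\le4t$ for all $s,s'\in I$. With probability at least $1-1/N$, all admissible $\lambda,\lambda'\in\Lambda$ satisfy
\begin{equation}\label{eq:unif}
\Big|\tfrac12\{\AIC(\lambda)-\AIC(\lambda')\}-\{L(\lambda)-L(\lambda')\}\Big|\le C\eta\{L(\lambda)+L(\lambda')\}+\frac{Ct^2}{\eta}.
\end{equation}
On this event, any $\hat\lambda$ that minimizes AIC to within $1$ over the admissible values satisfies
\begin{equation}\label{eq:oracle}
L(\hat\lambda)\le(1+C\eta)\inf_{\lambda\in\Lambda\text{ admissible}}L(\lambda)+\frac{Ct^2}{\eta}.
\end{equation}
\end{theorem}
\begin{proof} See Appendix \ref{app:main}. \end{proof}

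Thus the ratio of $L(\hat\lambda)$ to the oracle loss tends to one if $\eta\to0$ and the oracle loss dominates $t^2/\eta$. For Poisson or binomial data, the restriction in (P2) is met by keeping the fitted rates or odds between $N^{-2k}$ and $N^{2k}$.

Condition \eqref{eq:lev} is empty for Gaussian data. Two other cases are immediate.
\begin{itemize}
\item \emph{Large counts.} If $\min_iw_i\ge\kappa^2t/\eta^2$, it holds for every design, every penalty and every $\lambda$. Indeed $w_i(\Sigma_\lambda)_{ii}=(H_\lambda)_{ii}\le1$ and $\sum_i(H_\lambda)_{ii}^2\le v_\lambda$.
\item \emph{Balanced designs.} Suppose that $\kappa^2/w_i$ is bounded and $(H_\lambda)_{ii}=O(\tr H_\lambda/n)$. It then suffices that $t\tr H_\lambda/n$ and $(\tr H_\lambda)^2/(nv_\lambda)$ be small. The second ratio is the one in Li's theorem for GCV.
\end{itemize}

We sketch the argument. Write $\eps=y-\mu$ and $\delta=\hat\theta_\lambda-\theta$, and let $\rho=\hat\mu-\mu-W\delta$ be the error made in linearizing the inverse link. The score equation $Z^\top(y-\hat\mu)=P_\lambda\hat c_\lambda$ reads $(Z^\top WZ+P_\lambda)\hat c_\lambda=Z^\top(\eps+W\theta-\rho)$. Hence
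\begin{equation}\label{eq:id}
\delta=u_\lambda+g_\lambda-\Sigma_\lambda\rho,\qquad u_\lambda=\Sigma_\lambda\eps,\qquad g_\lambda=\Sigma_\lambda W\theta-\theta .
\end{equation}
Here $u_\lambda$ and $g_\lambda$ are the noise and the bias of a linear smoother. The criterion has to estimate $\eps^\top\delta$, whose nonlinear part is $-u_\lambda^\top\rho$. Now \eqref{eq:sc} gives $\|\rho\|_1\le\kappa L(\lambda)$, however far the fit is from the truth, while small leverages make $\kappa\|u_\lambda\|_\infty$ small. The nonlinear part is therefore a small fraction of the loss.

\subsection{Comparison with all values of the smoothing parameter}

Under (P1), condition \eqref{eq:lev} usually leads to a search range $[\lambda_0,\infty)$. Little is lost in this way if the truth is not too rough. Define
\[
\Gamma=\inf\Big\{\sum_iw_i(\theta-Zc)_i^2+\lambda_0c^\top Pc:\ \kappa\|\theta-Zc\|_\infty\le1\Big\}.
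\]

\begin{theorem}\label{th:all}
In Theorem \ref{th:main}, assume (P1), $I=\R$ and $\Lambda=[\lambda_0,\infty)$. With probability at least $1-1/N$, inequality \eqref{eq:unif} holds, the fit exists for all $\lambda>0$, and
\[
L(\hat\lambda)\le(1+C\eta)\inf_{\lambda>0}L(\lambda)+\frac{C(t^2+\Gamma)}{\eta}.
\]
\end{theorem}

Some condition on the design is necessary for binary data, whatever the selection rule.

\begin{proposition}\label{pr:imp}
Consider binary data with $Z$ and $P$ equal to the identity. There is $c>0$ such that, for large $n$ and every rule $\hat\lambda(y)$, some $\theta\in[-2,2]^n$ gives $L(\hat\lambda)\ge(1+c)\inf_{\lambda>0}L(\lambda)+cn$ with probability at least $1/3$.
\end{proposition}

\subsection{Unknown scale parameter}

When $\phi$ is unknown, one penalizes the unscaled deviance, which amounts to dividing $P_\lambda$ by $\phi$. For a given fit, $D$ and $\Pe$ are both proportional to $1/\phi$. The criterion
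\begin{equation}\label{eq:gacv}
D+2\tau\,\frac{\Pe}{n-\tau}
\end{equation}
can therefore be minimized without knowing $\phi$. It is the form of generalized approximate cross-validation given by Wood (2008).

\begin{proposition}\label{pr:scale}
Suppose that $b_i=b$ for all $i$, that $I$ is compact and that $\kappa>0$. Then Theorem \ref{th:main} holds for \eqref{eq:gacv} in place of AIC, with probability at least $1-C/t^2$, and with $C$ and $\eta_0$ depending on $(b,I,\kappa)$.
\end{proposition}

The last three results are proved in Appendix \ref{app:more}.

\section{Finite elements for geostatistical and areal data}\label{sec:fem}

Take any triangulation of a bounded connected polygonal domain $\Omega$. Let $\psi_1,\dots,\psi_K$ be the nodal basis of the space $\mathcal F_K$ of continuous piecewise linear functions, with mass matrix $R_0$ and stiffness matrix $R_1$. The linear predictor of GSR-PDE is $x_i^\top\beta+\int f\,d\pi_i$, with $\beta\in\R^q$ and $f\in\mathcal F_K$. We allow any positive measures $\pi_i$ on $\bar\Omega$ of mass at most one. Point masses give geostatistical data. Multiples of the area measure on subregions give areal data, after rescaling $f$ if necessary. Thus
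\[
Z=[X,\Psi],\qquad \Psi_{ij}=\int\psi_j\,d\pi_i,\qquad P=\mathrm{diag}(0,\,R_1R_0^{-1}R_1).
\]

Let $\tilde X$ have rows $\tilde x_i^\top=(x_i^\top,\pi_i(\bar\Omega))$, and assume that it has rank $q+1$. Put
\[
w_+=\sum_iw_i,\qquad \chi=w_+\max_i\tilde x_i^\top(\tilde X^\top W\tilde X)^{-1}\tilde x_i,\qquad
\gamma=\max_{0\ne f\in\mathcal F_K,\ \int_\Omega f=0}\frac{\|f\|_\infty^2}{\int_\Omega|\nabla f|^2}.
\]
The number $\chi\ge1$ measures the imbalance of the unpenalized part. It equals one when there are no covariates and the $\pi_i$ have equal mass. The number $\gamma$ can be computed from the mesh alone.

\begin{theorem}\label{th:fem}
Let $\kappa\ge1$, and suppose that
\[
w_+\ge\frac{9\chi\kappa^2t}{\eta^2},\qquad \lambda_0\ge\frac{9\chi\kappa^2t}{\eta^2}\,|\Omega|\gamma^2 .
\]
Then \eqref{eq:lev} holds on $\Lambda=[\lambda_0,\infty)$, so that Theorem \ref{th:main} applies, and so does Theorem \ref{th:all} for Poisson and binomial data. If $\Omega$ satisfies the cone condition and every triangle has area at least $a$, then $\gamma\le C_\Omega\log(2+1/a)$.
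\end{theorem}
\begin{proof} See Appendix \ref{app:fem}. \end{proof}

Nothing is assumed about the angles of the triangles or the spacing of the data, and the expected counts may be very small. For example, fix $\Omega$ and consider Poisson or binary data, with $\chi$ bounded, $N$ and $1/a$ polynomial in $n$, and $w_+\gg\log^3n$. Taking $\eta=1/\log n$ gives $\lambda_0$ of order $\log^5n$, and \eqref{eq:oracle} becomes
\[
L(\hat\lambda)\le\{1+O(1/\log n)\}\inf_{\lambda\ge\lambda_0}L(\lambda)+O(\log^3n).
\]
By comparison, the usual minimax total loss for a planar field with two derivatives is of order $n^{1/3}$.

Suppose further that the model holds with a field $f$ whose weak Neumann Laplacian is in $L^2(\Omega)$. The discrete Laplacian of its Ritz projection is the $L^2$ projection of $\Delta f$. Hence $\Gamma\le\lambda_0\int_\Omega(\Delta f)^2+\sum_iw_ie_i^2$, provided the discretization errors $e_i$ in the linear predictor are at most one in absolute value. On a sufficiently fine mesh, AIC then competes with all $\lambda>0$ up to a polylogarithmic remainder.

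\section{Failure of generalized cross-validation}\label{sec:gcv}

Wood (2006) reports that the Pearson form of GCV tends to oversmooth. We show that the effect does not vanish in large samples. Let $\Omega$ be a bounded connected planar domain of unit area with $C^2$ boundary, and let $\mathcal F=\{f\in H^2(\Omega):\partial_{\mathbf n}f=0\}$. Let the locations $p_i$ be independent and uniform. Let $b_i=b$ and $\theta_i=f(p_i)$, where $f\in\mathcal F$ maps $\bar\Omega$ into the parameter space. The fit maximizes over $\mathcal F$ the log-likelihood minus $\lambda/2$ times the integral of the squared Laplacian. Put $G=b'''/(b'')^2$.

\begin{theorem}\label{th:pearson}
Suppose that $\int_\Omega\Delta f\,\Delta\{G(f)\}<0$. There are $\alpha,c>0$ such that, with probability tending to one, every $\lambda>0$ with $\GCV_{\rm P}(\lambda)\le\GCV_{\rm P}(\alpha n)+c$ has $L(\lambda)\ge cn$. In particular, minimizing $\GCV_{\rm P}$ over $[\lambda_0,\infty)$ is inconsistent for every $\lambda_0=o(n)$.

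For gamma data the hypothesis holds for every non-constant $f$. For Poisson and binary data it holds for $f=\theta_0+sf_1$, where $\theta_0$ is constant, $f_1\in\mathcal F$ is non-constant, and $s\neq0$ is small enough.
\end{theorem}

The other two scores fail for different reasons.

\begin{proposition}\label{pr:gcv}
Consider Poisson or binary data under (P1).
\begin{itemize}
\item[(i)] Suppose that $Z$ has rank $n$, that the fit exists, and that the data are binary or contain a zero count. Then all three GCV scores are positive and tend to $0$ as $\lambda\to0$.
\item[(ii)] On the event of Theorem \ref{th:all}, every $\lambda\ge\lambda_0$ with $\GCV_{\rm D}(\lambda)\le\GCV_{\rm D}(\lambda_0)$ satisfies
\[
\tau(\lambda)\ge\big\{\tfrac12-\GCV_{\rm D}(\lambda_0)-C\eta\big\}\tau(\lambda_0)-C(t^2+\Gamma)/\eta .
\]
\item[(iii)] In Section \ref{sec:fem}, take Poisson data, $n=2m$, no covariates and $\theta=0$. Put $m$ observations with exposure $n^2$ at distinct nodes, and $m$ observations with exposure $n$ at one further node. Then AIC, minimized over all $\lambda>0$, has loss $O_p(\log^2N)$. For some $c>0$, with probability tending to one, every $\lambda$ with $\GCV_{\rm R}(\lambda)\le2\inf\GCV_{\rm R}$ has loss at least $cn$.
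\end{itemize}
\end{proposition}

Both results are proved in Appendix \ref{app:gcv}. Part (i) applies when the data locations are distinct nodes of the mesh. Part (ii) shows that restricting the range does not repair $\GCV_{\rm D}$. For instance, binary data with an unpenalized intercept and at most $5\%$ of ones have $D(\lambda_0)<0.4n$, by comparison with the null deviance. If $\eta\to0$ and $(t^2+\Gamma)/\eta\ll\tau(\lambda_0)\ll n$, the selected fit then keeps asymptotically at least a tenth of the degrees of freedom of the roughest fit allowed, even when the true field is constant.

\section{Discussions}\label{sec:disc}

For Gaussian data with small, balanced leverages, AIC and GCV are interchangeable. For other exponential families they are not. Our results support AIC when the scale is known and \eqref{eq:gacv} when it is not. Both use quantities that a GSR-PDE fit already provides.

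We have not optimized the constants, so the threshold $\lambda_0$ should not be read as a numerical prescription. The remainder contains logarithms that are absent from Kneip's inequality; they matter only for nearly parametric fields. The proof uses the canonical link, through which the noise enters the score linearly. Non-canonical links, dependent responses and the performance iteration of Gu (1992) are not covered. It would also be interesting to know whether, for Poisson data, some other criterion can do without \eqref{eq:lev}. Proposition \ref{pr:imp} excludes this for binary data.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Arnone, E., Kneip, A., Nobile, F. and Sangalli, L. M. (2022). Some first results on the consistency of spatial regression with partial differential equation regularization. \emph{Statist. Sinica} 32, 209--238.

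Bach, F. (2010). Self-concordant analysis for logistic regression. \emph{Electron. J. Stat.} 4, 384--414.

Cox, D. D. and O'Sullivan, F. (1990). Asymptotic analysis of penalized likelihood and related estimators. \emph{Ann. Statist.} 18, 1676--1695.

Craven, P. and Wahba, G. (1979). Smoothing noisy data with spline functions. \emph{Numer. Math.} 31, 377--403.

Flynn, C. J., Hurvich, C. M. and Simonoff, J. S. (2013). Efficiency for regularization parameter selection in penalized likelihood estimation of misspecified models. \emph{J. Amer. Statist. Assoc.} 108, 1031--1043.

Goldberg, P. W. and Jerrum, M. R. (1995). Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Mach. Learn.} 18, 131--148.

Gu, C. (1992). Cross-validating non-Gaussian data. \emph{J. Comput. Graph. Statist.} 1, 169--179.

Hastie, T. and Tibshirani, R. (1990). \emph{Generalized Additive Models}. Chapman and Hall.

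Kneip, A. (1994). Ordered linear smoothers. \emph{Ann. Statist.} 22, 835--866.

Li, K.-C. (1986). Asymptotic optimality of $C_L$ and generalized cross-validation in ridge regression with application to spline smoothing. \emph{Ann. Statist.} 14, 1101--1112.

Marteau-Ferey, U., Ostrovskii, D., Bach, F. and Rudi, A. (2019). Beyond least-squares: fast rates for regularized empirical risk minimization through self-concordance. arXiv:1902.03046.

O'Sullivan, F., Yandell, B. S. and Raynor, W. J. (1986). Automatic smoothing of regression functions in generalized linear models. \emph{J. Amer. Statist. Assoc.} 81, 96--103.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1679--1706.

Sangalli, L. M., Ramsay, J. O. and Ramsay, T. O. (2013). Spatial spline regression models. \emph{J. R. Stat. Soc. B} 75, 681--703.

Trudinger, N. S. (1967). On imbeddings into Orlicz spaces and some applications. \emph{J. Math. Mech.} 17, 473--483.

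Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Wilhelm, M. and Sangalli, L. M. (2016). Generalized spatial regression with differential regularization. \emph{J. Stat. Comput. Simul.} 86, 2497--2518. arXiv:1511.02688.

Wood, S. N. (2006). \emph{Generalized Additive Models: An Introduction with R}. Chapman and Hall.

Wood, S. N. (2008). Fast stable direct fitting and smoothness selection for generalized additive models. \emph{J. R. Stat. Soc. B} 70, 495--518.

Xiang, D. and Wahba, G. (1996). A generalized approximate cross validation for smoothing splines with non-Gaussian data. \emph{Statist. Sinica} 6, 675--692.

\endgroup

\appendix

\section{Proof of Theorem \ref{th:main}}\label{app:main}

We write $\lesssim$ for inequality up to an absolute constant, and $\mathrm{Id}$ for the identity matrix. Set
\[
A_\lambda=\Sigma_\lambda W,\qquad \|a\|_W^2=a^\top Wa,\qquad \|a\|_*=\sqrt t\,\|a\|_W+\kappa t\|a\|_\infty,\qquad h=\sup_{\lambda\in\Lambda}\max_i(\Sigma_\lambda)_{ii}.
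\]
By \eqref{eq:lev}, $\kappa\sqrt{th}\le\eta$.

\subsection{Deterministic inequalities}

\begin{lemma}\label{le:sc}
Let $|b'''|\le\kappa b''$ between $s$ and $s+\delta$. Put $w=b''(s)$, $d=b(s+\delta)-b(s)-b'(s)\delta$ and $\rho=b'(s+\delta)-b'(s)-w\delta$. Then
\begin{gather*}
|\rho|\le\kappa d,\qquad \frac{w\delta^2}{2+\kappa|\delta|}\le d\le\frac{w\delta^2}{2}e^{\kappa|\delta|},\\
w|\delta|\le\sqrt{2wd}+\kappa d,\qquad |b''(s+\delta)-w|\le\kappa\sqrt{2wd}+2\kappa^2d .
\end{gather*}
\end{lemma}
\begin{proof}
We have $d=\delta^2\int_0^1(1-x)b''(s+x\delta)\,dx$, and $\rho$ is the same expression with $b'''$. This gives the first bound. As in Bach (2010), $b''(s+x\delta)/w$ lies between $e^{-\kappa x|\delta|}$ and $e^{\kappa x|\delta|}$. Integrating and using $e^{-x}+x-1\ge x^2/(2+x)$ for $x\ge0$ gives the bounds on $d$. The lower one is a quadratic inequality in $|\delta|$, which gives the third claim. Finally, $|b''(s+\delta)-w|\le\kappa|b'(s+\delta)-b'(s)|\le\kappa(w|\delta|+\kappa d)$.
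\end{proof}

At an admissible $\lambda$, with $L=L(\lambda)$, we can therefore write
\begin{equation}\label{eq:split}
W\delta=Wx+r,\qquad \|x\|_W^2\le2L,\qquad \|r\|_1\le\kappa L,\qquad \|\rho\|_1\le\kappa L .
\end{equation}

Since $0\preceq H_\lambda\preceq\mathrm{Id}$, the matrix $A_\lambda$ is a contraction for $\|\cdot\|_W$. Let $\lambda\in\Lambda$ and $0\preceq B\preceq\Sigma_\lambda$. Then $BWB\preceq B$, so the columns $B_j$ of $B$ satisfy
\begin{equation}\label{eq:col}
\|B_j\|_W^2\le(\Sigma_\lambda)_{jj}\le h,\qquad \|B_j\|_\infty\le h,\qquad \sum_jw_j\|B_j\|_W^2=\tr\{(BW)^2\}\le v_\lambda .
\end{equation}
In particular $\kappa\|B_j\|_*\le2\eta$, and $\|A_\lambda a\|_\infty\le\sqrt h\|a\|_W$ by Cauchy--Schwarz. Hence, for every $a$ and every $\lambda\in\Lambda$,
\begin{equation}\label{eq:norms}
\|A_\lambda a\|_*\le2\sqrt t\,\|a\|_W,\qquad \|\Sigma_\lambda a\|_*\le2\sqrt{th}\,\|a\|_1 .
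\end{equation}

Under (P1), the resolvent identity gives, for $0<\lambda\le\lambda'$,
\begin{equation}\label{eq:res}
H_\lambda-H_{\lambda'}=(1-\lambda/\lambda')H_\lambda(\mathrm{Id}-H_{\lambda'}),\qquad g_{\lambda'}-g_\lambda=(1-\lambda/\lambda')A_\lambda g_{\lambda'} .
\end{equation}
So the matrices $H_\lambda$ commute and decrease with $\lambda$.

\subsection{Control of the noise}

\begin{lemma}\label{le:event}
With probability at least $1-1/N$, for all $\lambda,\lambda'\in\Lambda$, all $B\in\{\Sigma_\lambda,\Sigma_\lambda W\Sigma_\lambda\}$ and all $a\in\{A_\lambda g_\lambda,\ g_\lambda-g_{\lambda'}\}$,
\begin{equation}\label{eq:event}
\kappa\|B\eps\|_\infty\lesssim\eta,\qquad |\eps^\top B\eps-\tr(BW)|\lesssim t\sqrt{v_\lambda}+t^2,\qquad |\eps^\top a|\lesssim\|a\|_*+t .
\end{equation}
Under (P1) with $\Lambda=[\lambda_0,\infty)$, the first bound also holds on this event for $B=\Sigma_\lambda W\Sigma_{\lambda_0}$ and all $0<\lambda<\lambda_0$.
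\end{lemma}
\begin{proof}
We use three standard results.
\begin{itemize}
\item For independent centred $X_j$ in a Hilbert space and $m\ge2$, the $L^m$ norm of $\|\sum_jX_j\|$ is $\lesssim(m\sum_j\E\|X_j\|^2)^{1/2}+m\big\|\max_j\|X_j\|\big\|_{L^m}$ (Pinelis, 1994).
\item If $B^\circ$ has zero diagonal and $\eps'$ is an independent copy of $\eps$, then $\|\eps^\top B^\circ\eps\|_{L^m}\le4\|\eps^\top B^\circ\eps'\|_{L^m}$ (Vershynin, 2018, Theorem 6.1.1).
\item A family of $s$ polynomials of degree at most $d$ on $\R^k$ takes at most $(8eds)^k$ sign patterns in $\{-1,0,1\}^s$ (Warren's bound; see Goldberg and Jerrum, 1995).
\end{itemize}
Take $m=50t$. A maximum over $n$ variables then costs at most a factor $e$ in $L^m$.

\emph{Linear forms.} By \eqref{eq:sc} and Lemma \ref{le:sc}, $\log\E e^{s\eps_i}\le2w_is^2$ for $\kappa|s|\le1$. Bernstein's argument gives $\|\eps^\top a\|_{L^{2m}}\lesssim\|a\|_*$ for fixed $a$. In particular,
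\begin{equation}\label{eq:one}
(\Sigma_\lambda)_{ii}\|\eps_i\|_{L^{2m}}^2\lesssim(\Sigma_\lambda)_{ii}(tw_i+\kappa^2t^2)\le2t .
\end{equation}
With $s=1/(\kappa+\sqrt{w_i})$ we have $s^4\E\eps_i^4/24\le\E\cosh(s\eps_i)-1\lesssim w_is^2$. Thus $\E\eps_i^4\lesssim w_i^2+\kappa^2w_i$.

Now fix $\lambda\in\Lambda$ and $0\preceq B\preceq\Sigma_\lambda$. All matrices in the statement are of this type, since $0\preceq\Sigma_\lambda W\Sigma_{\lambda_0}\preceq\Sigma_{\lambda_0}$ by commutativity. Let $B^\circ$ be the off-diagonal part of $B$. By \eqref{eq:col}, both $\kappa\|B\eps\|_\infty$ and $\kappa\|B^\circ\eps\|_\infty$ are $\lesssim\eta$ in $L^m$.

\emph{Quadratic forms.} By \eqref{eq:lev}, the variance of $\sum_iB_{ii}(\eps_i^2-w_i)$ is
\[
\lesssim\sum_i(\Sigma_\lambda)_{ii}^2(w_i^2+\kappa^2w_i)\le2v_\lambda+t^2 .
\]
By Pinelis' inequality and \eqref{eq:one}, this sum is $\lesssim\sqrt{tv_\lambda}+t^2$ in $L^m$. The same inequality, with \eqref{eq:col} and \eqref{eq:one}, shows that $\|B^\circ\eps'\|_W\lesssim\sqrt{tv_\lambda}+t^{3/2}$ in $L^m$. Decoupling and conditioning on $\eps'$ give
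\[
\|\eps^\top B^\circ\eps\|_{L^m}\lesssim\big\|\,\|B^\circ\eps'\|_*\big\|_{L^m}\lesssim t\sqrt{v_\lambda}+t^2 .
\]
By Markov's inequality, each single bound in \eqref{eq:event} fails with probability at most $e^{-m}$.

\emph{Uniformity.} The entries of $H_\lambda$ lie in $[-1,1]$. They are ratios of polynomials of degree at most $N^2$, with the positive denominator $\det(Z^\top WZ+P_\lambda)$. Partition $\Lambda$ according to the signs of $(H_\lambda)_{ij}-lN^{-11}$, for integers $|l|\le N^{11}+1$. Do the same for $(0,\lambda_0)$ when it is needed. Each partition has at most $(8eN^{16})^k\le e^{18t}$ classes. Within a class, $H_\lambda$ varies by at most $N^{-10}$ in Frobenius norm.

Choose one point in each class and put $\xi=W^{-1/2}\eps$, so that $\E\|\xi\|^2=n$. With probability at least $1-1/N$, the bounds \eqref{eq:event} hold at all chosen points and pairs, and $\|\xi\|\le N^2$. Now $W^{1/2}BW^{1/2}$ is a product of at most two matrices $H$. Similarly, $W^{1/2}a$ is a polynomial of degree at most two in such matrices, applied to $W^{1/2}\theta$, and $\|W^{1/2}\theta\|\le N^2$. Moving within a class therefore changes each left side of \eqref{eq:event} by at most $1/N\le\eta$. It changes $\sqrt{v_\lambda}$ by at most $1$ and $\|a\|_*$ by at most $t$.
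\end{proof}

\subsection{Conclusion of the proof}

We work on the event of Lemma \ref{le:event}. Fix an admissible $\lambda\in\Lambda$ and drop it from the notation.

\emph{Step 1: the loss dominates the variance.} By \eqref{eq:id} and \eqref{eq:split}, for any $\lambda''\in\Lambda$,
\[
A_{\lambda''}g=A_{\lambda''}(x-u+\Sigma\rho)+\Sigma_{\lambda''}r .
\]
Thus \eqref{eq:norms} gives
\begin{equation}\label{eq:Ag}
\|A_{\lambda''}g\|_*\lesssim\sqrt t\,(\sqrt L+\|u\|_W)+\eta L .
\end{equation}
Multiply \eqref{eq:id} by $u^\top W$. Using \eqref{eq:split}, \eqref{eq:event} and \eqref{eq:Ag},
\[
\|u\|_W^2=u^\top Wx+u^\top r-\eps^\top Ag+(Au)^\top\rho\lesssim\|u\|_W(\sqrt L+\sqrt t)+L+t .
\]
Also $v\le\|u\|_W^2+C(t\sqrt v+t^2)$, by \eqref{eq:event} with $B=\Sigma W\Sigma$. Therefore
\begin{equation}\label{eq:var}
\|u\|_W^2\lesssim L+t,\qquad v\lesssim L+t^2 .
\end{equation}
Put $\mathcal E(\lambda)=\eta L+t\sqrt L+t^2$. Note that $\mathcal E(\lambda)\lesssim\eta L+t^2/\eta$.

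\emph{Step 2: the bias term.} We claim that $\|g_\lambda-g_{\lambda'}\|_*\lesssim\mathcal E(\lambda)+\mathcal E(\lambda')$ for admissible $\lambda,\lambda'$. Under (P1), this follows from \eqref{eq:res}, together with \eqref{eq:Ag} and \eqref{eq:var} at the larger of the two parameters.

Under (P2) we have $\kappa\|\delta\|_\infty\le4t$, so Lemma \ref{le:sc} gives $\|\delta\|_W^2\lesssim tL$ and $\|\delta\|_*\lesssim t\sqrt L+t^2$. Moreover $\|u\|_*\lesssim\sqrt{tL}+t$ and $\|\Sigma\rho\|_*\le2\eta L$. By \eqref{eq:id}, $\|g\|_*\lesssim\mathcal E(\lambda)$, and the claim follows. In both cases \eqref{eq:event} yields
\begin{equation}\label{eq:bias}
|\eps^\top(g_\lambda-g_{\lambda'})|\lesssim\mathcal E(\lambda)+\mathcal E(\lambda').
\end{equation}

\emph{Step 3: the degrees of freedom.} The matrix $\Sigma(U)$ decreases with $U$, whereas
\[
\tr\{U\Sigma(U)\}=p-\tr\{P_\lambda^{1/2}(Z^\top UZ+P_\lambda)^{-1}P_\lambda^{1/2}\}
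\]
increases. Comparing $\hat W$ with the entrywise minimum and maximum of $\hat W$ and $W$, we get
\begin{equation}\label{eq:sand}
\tr\{(\hat W\wedge W)\Sigma\}\le\tau\le\tr\{(\hat W\vee W)\Sigma\}.
\end{equation}
By Lemma \ref{le:sc}, Cauchy--Schwarz, \eqref{eq:lev} and \eqref{eq:var},
\begin{equation}\label{eq:trace}
|\tau-\tr H|\le\sum_i\Sigma_{ii}|\hat w_i-w_i|\le\sqrt{2L(\eta^2v+t^2)}+2\kappa^2hL\lesssim\mathcal E(\lambda).
\end{equation}

\emph{Step 4.} Since $\ell(\theta)-\ell(\hat\theta)=L-\eps^\top\delta$, identity \eqref{eq:id} gives
\[
\tfrac12\AIC-L-\{\sup\ell-\ell(\theta)\}=(\tau-\tr H)-(\eps^\top\Sigma\eps-\tr H)+u^\top\rho-\eps^\top g .
\]
The term in braces does not depend on $\lambda$. The first three terms on the right are $\lesssim\mathcal E(\lambda)$ in absolute value, by \eqref{eq:trace}, \eqref{eq:event}, \eqref{eq:var} and \eqref{eq:split}. Subtracting the same identity at $\lambda'$ and using \eqref{eq:bias} proves \eqref{eq:unif}. Taking $\lambda'=\hat\lambda$ and rearranging gives \eqref{eq:oracle}, for $\eta_0$ small. \qed

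\section{Proofs of the other results of Section \ref{sec:aic}}\label{app:more}

\begin{proof}[Proof of Theorem \ref{th:all}]
We work on the event of Lemma \ref{le:event}. Put $c_z=(Z^\top WZ+\lambda_0P)^{-1}Z^\top\eps$ and $z=Zc_z=u_{\lambda_0}$. Then $\kappa\|z\|_\infty\le C\eta\le1/2$, and
\begin{equation}\label{eq:z}
Z^\top\eps=Z^\top Wz+\lambda_0Pc_z .
\end{equation}
For any $c$, let $\delta=Zc-\theta$ and let $L$ be the loss of $Zc$. Lemma \ref{le:sc} gives
\begin{equation}\label{eq:zd}
z^\top W\delta\le\|z\|_W\sqrt{2L}+\kappa\|z\|_\infty L .
\end{equation}

\emph{Existence.} By \eqref{eq:z}, the negative penalized log-likelihood equals, up to a constant,
\[
L-z^\top W\delta+\tfrac{\lambda}{2}c^\top Pc-\lambda_0c_z^\top Pc .
\]
By \eqref{eq:zd}, this is at least $L/4+\lambda c^\top Pc/4$ minus a constant. It tends to infinity with $\|c\|$, so the fit exists for every $\lambda>0$. For the rest we may assume $\Gamma<\infty$.

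\emph{Lower bound for $\lambda<\lambda_0$.} By commutativity and monotonicity, $z^\top Wu_\lambda\ge\|z\|_W^2$ and $\|g_\lambda\|_W\le\|g_{\lambda_0}\|_W$. Also $\|g_{\lambda_0}\|_W^2\le\Gamma$, since $A_{\lambda_0}\theta$ is the fit that minimizes the expression defining $\Gamma$ without its constraint. Multiply \eqref{eq:id} by $z^\top W$, and use \eqref{eq:zd} and $\kappa\|A_\lambda z\|_\infty\lesssim\eta$. This gives
\[
\|z\|_W^2\le\|z\|_W\{\sqrt{2L(\lambda)}+\sqrt\Gamma\}+C\eta L(\lambda).
\]
Since $x^2\le ax+a'$ implies $x^2\le a^2+2a'$, we obtain
\begin{equation}\label{eq:low}
\tfrac12\|z\|_W^2\le(1+C\eta)L(\lambda)+C\Gamma/\eta .
\end{equation}

\emph{Upper bound at $\lambda_0$.} Let $c^*$ attain $\Gamma$. Put $e=\theta-Zc^*$ and $s=\hat\theta_{\lambda_0}-\theta-z$. Write $\hat\mu-\mu-Wz=m+\rho^0$, where
\[
m_i=b_i'(\theta_i+z_i+s_i)-b_i'(\theta_i+z_i),\qquad \rho_i^0=b_i'(\theta_i+z_i)-\mu_i-w_iz_i .
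\]
The vector $\tilde c=\hat c_{\lambda_0}-c^*-c_z$ satisfies $Z\tilde c=s+e$. The score equation and \eqref{eq:z} give $Z^\top(m+\rho^0)=-\lambda_0P(\tilde c+c^*)$. Therefore
\begin{equation}\label{eq:mono}
(s+e)^\top(m+\rho^0)=-\lambda_0\tilde c^\top P(\tilde c+c^*)\le\Gamma/4 .
\end{equation}
Put $J=s^\top m$. By convexity,
\[
\tilde d_i:=b_i(\theta_i+z_i+s_i)-b_i(\theta_i+z_i)-b_i'(\theta_i+z_i)s_i\in[0,s_im_i].
\]
Lemma \ref{le:sc}, applied at $\theta_i$ and at $\theta_i+z_i$, gives
\[
|\rho_i^0|\lesssim\eta w_i|z_i|,\qquad \sum_iw_i|z_is_i|\lesssim\|z\|_W\sqrt J+\eta J .
\]
If $|s_i|\ge2|e_i|$, then $|e_im_i|\le s_im_i/2$. Otherwise $\kappa|s_i|\le2$, and $|e_im_i|\lesssim w_ie_i^2$. So \eqref{eq:mono} gives $J\lesssim\Gamma+\eta\|z\|_W(\sqrt J+\sqrt\Gamma)+\eta^2J$. Hence $J\lesssim\Gamma+\eta^2\|z\|_W^2$. Finally,
\[
d_i=\{b_i(\theta_i+z_i)-b_i(\theta_i)-\mu_iz_i\}+(w_iz_i+\rho_i^0)s_i+\tilde d_i .
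\]
The term in braces is at most $(1+C\eta)w_iz_i^2/2$. Summing over $i$,
\begin{equation}\label{eq:up}
L(\lambda_0)\le\tfrac12(1+C\eta)\|z\|_W^2+C\Gamma/\eta .
\end{equation}
By \eqref{eq:low} and \eqref{eq:up}, $L(\lambda_0)\le(1+C\eta)L(\lambda)+C\Gamma/\eta$ for all $\lambda<\lambda_0$. Combining this with \eqref{eq:oracle} proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:imp}]
The fit is $\hat\theta_i=(2y_i-1)s$, where $\lambda s=1/(1+e^s)$; thus $s$ ranges over $(0,\infty)$. For $a\in\{1,2\}$, let the $\theta_i$ be independent and uniform on $\{-a,a\}$. In both cases the $y_i$ are independent fair coin flips, so the selected $s$ has the same law. By the law of large numbers,
\[
L/n=\log\cosh(s/2)-\tfrac s2\{\tanh^2(a/2)+o_p(1)\}+c_a,
\]
where $c_a$ and the $o_p(1)$ term do not depend on $s$. The two limiting functions are strictly convex, with distinct positive minimizers. For one value of $a$, the selected $s$ falls on the wrong side of their midpoint with probability at least $1/2$. The excess loss is then at least a constant times $n$, outside an event of vanishing probability, while $\inf L=O(n)$. Averaging over $\theta$ gives the claim.
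\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:scale}]
Constants now depend on $(b,I,\kappa)$. At admissible $\lambda$, the weights $w_i$ and $\hat w_i$ are bounded above and below, and $\|\delta\|^2\lesssim L$. By \eqref{eq:sand}, $\tau\lesssim\tr H$. So \eqref{eq:lev} and \eqref{eq:var} give $\tau\le n/2$ and
\[
\tau^2/n\lesssim\sum_iH_{ii}^2\lesssim\eta^2L+t^2 .
\]
By Chebyshev's inequality, with probability at least $1-C/t^2$ we have $|\sum_i\eps_i^2/w_i-n|\le t\sqrt n$ and $\sum_i(1+y_i^2)^2\lesssim n$. The $i$th Pearson term is Lipschitz on $I$ with constant $\lesssim1+y_i^2$. Hence $|\Pe-n|\lesssim\sqrt n(t+\sqrt L)$. The criterion \eqref{eq:gacv} therefore differs from AIC by
\[
2\tau\,\frac{|\Pe-n+\tau|}{n-\tau}\lesssim(\eta\sqrt L+t)(\sqrt L+t)\lesssim\eta L+t^2/\eta .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:fem}}\label{app:fem}

Let $\varphi_0,\dots,\varphi_{K-1}\in\mathcal F_K$ be the $L^2$-orthonormal eigenfunctions of the pair $(R_1,R_0)$, with eigenvalues $0=\zeta_0<\zeta_1\le\zeta_2\le\cdots$. The penalty of $\sum_ja_j\varphi_j$ is $\sum_j\zeta_j^2a_j^2$. By Cauchy--Schwarz,
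\[
\gamma=\max_x\sum_{j\ge1}\varphi_j(x)^2/\zeta_j .
\]
Integration over $\Omega$ gives $m/\zeta_m\le|\Omega|\gamma$. Put $\sigma=|\Omega|\gamma^2$. Since $\pi_i$ has mass at most one, for all $i$ and all $m\ge1$,
\begin{equation}\label{eq:tail}
\sum_{j\ge m}\zeta_j^{-2}\Big(\int\varphi_j\,d\pi_i\Big)^2\le\frac\sigma m .
\end{equation}
Fix $\lambda\ge\lambda_0$ and put $\bar h=\eta^2/(\kappa^2t)$.

\emph{Largest leverage.} The entry $\Sigma_{ii}$ is the maximum of $(Zc)_i^2$ subject to $\|Zc\|_W^2+\lambda c^\top Pc\le1$. For such $c$, write $Zc=\tilde X\tilde\beta+e$, where $e$ comes from the mean-zero part of the field. By \eqref{eq:tail}, $\|e\|_\infty\le\sqrt{\sigma/\lambda}$. Hence $\|\tilde X\tilde\beta\|_W\le1+\sqrt{w_+\sigma/\lambda}$. Since $\|\tilde X\tilde\beta\|_\infty\le\sqrt{\chi/w_+}\,\|\tilde X\tilde\beta\|_W$,
\[
\sqrt{\Sigma_{ii}}\le\sqrt{\chi/w_+}+2\sqrt{\chi\sigma/\lambda}\le\sqrt{\bar h}.
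\]
This is the first part of \eqref{eq:lev}.

\emph{Sum of squared leverages.} Let $S$ be a set of observations, of total weight $s=\sum_{i\in S}w_i$. Consider the vectors $a$ supported in $S$ such that $a^\top W^{1/2}Zc=0$ whenever the field part of $c$ lies in the span of the $\varphi_j$ with $j<m$. They form a subspace of codimension at most $q+m$ in $\R^S$. For such $a$,
\[
a^\top Ha\le\sup_c\{2a^\top W^{1/2}Zc-\lambda c^\top Pc\}=\frac1\lambda\sum_{j\ge m}\zeta_j^{-2}\Big(\sum_{i\in S}a_i\sqrt{w_i}\int\varphi_j\,d\pi_i\Big)^2 .
\]
Sum over an orthonormal basis of this subspace and apply \eqref{eq:tail}. On its orthogonal complement use $H\preceq\mathrm{Id}$. With $m=\lceil\sqrt{\sigma s/\lambda}\,\rceil$ we obtain
\[
\sum_{i\in S}w_i\Sigma_{ii}\le q+m+\frac{\sigma s}{\lambda m}\le q+1+2\sqrt{\sigma s/\lambda}.
\]
Order the observations so that $\Sigma_{11}\ge\Sigma_{22}\ge\cdots$, and take $S=\{1,\dots,j\}$. Then $\Sigma_{jj}\le F(w_1+\dots+w_j)$, where
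\[
F(s)=\min\Big\{\bar h,\ \frac{q+1}{s}+2\sqrt{\frac{\sigma}{\lambda s}}\Big\}
\]
is nonincreasing. Split the integral below at $(q+1)/\bar h\ge1$ and use $w_+\le N^2$:
\[
\sum_jw_j\Sigma_{jj}^2\le\int_0^{w_+}F^2\le3(q+1)\bar h+\frac{8\sigma}{\lambda}\log N^2\le\{3(q+1)+2t\}\bar h .
\]
The matrix $H$ fixes the columns of $W^{1/2}\tilde X$, so $v\ge q+1$. As $t\ge3$, multiplying by $\kappa^2$ gives the second part of \eqref{eq:lev}.

\emph{Bound on $\gamma$.} Under the cone condition, the inequalities of Trudinger (1967) and Poincar\'e give $\|f\|_{L^m}\le C_\Omega\sqrt m\,\|\nabla f\|_{L^2}$ for mean-zero $f$ and $m\ge2$. For $f\in\mathcal F_K$, the maximum of $|f|$ is attained at a vertex of some triangle. On the copy of that triangle scaled by $1/4$ about the vertex, $|f|\ge\|f\|_\infty/2$. So $\|f\|_\infty\le2(16/a)^{1/m}\|f\|_{L^m}$. Take $m=2+\log(1+16/a)$. \qed

\section{Proofs of the results of Section \ref{sec:gcv}}\label{app:gcv}

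\begin{proof}[Proof of Theorem \ref{th:pearson}]
Here $\|\cdot\|$ is the norm of $L^2(\Omega)$. By elliptic regularity, $\|g\|+\|\Delta g\|$ is equivalent to the $H^2$ norm on $\mathcal F$, and $\mathcal F$ embeds compactly in $C(\bar\Omega)$. Let $\mathcal B=\{g\in\mathcal F:\|g-f\|_\infty\le a\}$, with $a>0$ so small that all values stay in a compact subset of the parameter space.

\emph{Step 1: smoothing lowers the expected Pearson statistic.} Let $f_\alpha$ be the unique minimizer over $\mathcal B$ of $\int\{b(g)-b'(f)g\}+\frac\alpha2\|\Delta g\|^2$. Comparison with $f$ gives, for some $c_1>0$,
\[
c_1\|f_\alpha-f\|^2\le\tfrac\alpha2(\|\Delta f\|^2-\|\Delta f_\alpha\|^2).
\]
As $\alpha\to0$, it follows that $f_\alpha\to f$ uniformly and weakly in $H^2$. Since $\|\Delta f_\alpha\|\le\|\Delta f\|$, also $\Delta f_\alpha\to\Delta f$ in $L^2$. The display then gives $\|f_\alpha-f\|^2=o(\alpha)$.

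For small $\alpha$, the function $f_\alpha$ is interior to $\mathcal B$. We have $G(f)\in\mathcal F$, because $\nabla f\in L^4$. The Euler equation in this direction is
\[
\int\{b'(f_\alpha)-b'(f)\}G(f)=-\alpha\int\Delta f_\alpha\,\Delta\{G(f)\}.
\]
Note that $G$ is the derivative of $\log b''$ with respect to the mean. So the expected Pearson term at $f_\alpha$ is
\begin{align*}
\Phi_\alpha&=\int\frac{b''(f)+\{b'(f_\alpha)-b'(f)\}^2}{b''(f_\alpha)}=1-\int G(f)\{b'(f_\alpha)-b'(f)\}+O(\|f_\alpha-f\|^2)\\
&=1+\alpha\int\Delta f\,\Delta\{G(f)\}+o(\alpha).
\end{align*}
Fix $\alpha$ such that $f_\alpha$ is interior and $\Phi_\alpha<1$.

\emph{Step 2: $\GCV_{\rm P}(\alpha n)\to\Phi_\alpha$ in probability.} Let $\hat f$ be the fit at $\lambda=\alpha n$, constrained to $\mathcal B$. Comparison with $f$ gives $\|\Delta\hat f\|=O_p(1)$. The sets $\mathcal B\cap\{\|\Delta g\|\le M\}$ are compact in $C(\bar\Omega)$. On them, the averaged log-likelihood and Pearson statistic obey uniform laws of large numbers. The limiting objective is lower semicontinuous with unique minimizer $f_\alpha$. Hence $\hat f\to f_\alpha$ uniformly in probability, and $\Pe/n\to\Phi_\alpha$. With probability tending to one $\hat f$ is interior, and so it is the unconstrained fit, by concavity.

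By compactness of the embedding, for each $\epsilon>0$ we have $\|g\|_\infty\le\epsilon\|\Delta g\|$ on a subspace of $\mathcal F$ of finite codimension $K_\epsilon$. The fitted weights are bounded. By the min--max principle, all but $K_\epsilon$ eigenvalues of the hat matrix are $O(\epsilon^2/\alpha)$. Thus $\tau/n\to0$, which completes this step.

\emph{Step 3: accurate fits have larger scores.} For small $a'>0$ and large $M$, put
\[
U_i=\min\Big\{M,\ \inf_{|s|\le a'}\frac{\{y_i-b'(\theta_i+s)\}^2}{b''(\theta_i+s)}\Big\}.
\]
These variables are independent and identically distributed, and $\E U_i\to1$ as $a'\to0$ and $M\to\infty$. Fix $a'$ and $M$ with $\E U_i>\Phi_\alpha$. By convexity there is $c_2>0$ such that $d_i\ge c_2$ whenever $|\delta_i|>a'$. So every $\lambda$ with $L(\lambda)<cn$ has
\[
\GCV_{\rm P}(\lambda)\ge\Pe(\lambda)/n\ge n^{-1}\sum_iU_i-Mc/c_2 .
\]
For small $c$, the right side exceeds $\Phi_\alpha+2c$ with probability tending to one. With Step 2, this proves the first claim.

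Finally, $G(\theta)=-2\phi\theta$ for gamma data, so the integral in the hypothesis equals $-2\phi\|\Delta f\|^2$. This is negative for non-constant $f\in\mathcal F$. For Poisson and binary data, $G(\theta)$ equals $e^{-\theta}$ and $-2\sinh\theta$ respectively, so $G'<0$. At $f=\theta_0+sf_1$ the integral is $s^2G'(\theta_0)\|\Delta f_1\|^2+O(|s|^3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:gcv}]
(i) Define $Q\succeq0$ by $\vartheta^\top Q\vartheta=\min\{c^\top Pc:Zc=\vartheta\}$. Then $y-\hat\mu=\lambda Q\hat\theta$. Put $l=\log(1/\lambda)$. Compare the fit with the saturated one, in which infinite entries are replaced by $\pm l$. For fixed data, as $\lambda\to0$,
\[
D+\lambda\hat\theta^\top Q\hat\theta=O(\lambda l^2).
\]
Hence $\|y-\hat\mu\|=O(\lambda l)$ and $\Pe=O(\lambda l)$.

Let $y_i$ be a zero count or a binary response. Then $\hat\mu_i\ne y_i$, so $Q_{ii}>0$ and all three scores are positive. Also $\hat w_i\le|y_i-\hat\mu_i|=O(\lambda l)$. Therefore
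\[
n-\tau=\tr\{\lambda Q(\hat W+\lambda Q)^{-1}\}\ge\frac{\lambda Q_{ii}}{\hat w_i+\lambda Q_{ii}},
\]
which is at least a constant times $1/l$. All three scores are thus $O(\lambda l^4)$.

(ii) Write $\tau_0=\tau(\lambda_0)$. Combine \eqref{eq:up}, the bound \eqref{eq:event} for $\|z\|_W^2$, the inequality $v_{\lambda_0}\le\tr H_{\lambda_0}$, and \eqref{eq:trace}. This gives $L(\lambda_0)\le(\frac12+C\eta)\tau_0+C(t^2+\Gamma)/\eta$. Since $L(\lambda)\ge0$, inequality \eqref{eq:unif} yields
\[
\tfrac12\{D(\lambda)-D(\lambda_0)\}+\tau(\lambda)\ge(\tfrac12-C\eta)\tau_0-C(t^2+\Gamma)/\eta .
\]
By hypothesis $D(\lambda)\le n\GCV_{\rm D}(\lambda_0)$, and by definition $D(\lambda_0)\ge(n-2\tau_0)\GCV_{\rm D}(\lambda_0)$. So the first term on the left is at most $\tau_0\GCV_{\rm D}(\lambda_0)$.

(iii) All $w_i$ are at least $n$. By minimizing the penalty for given fitted values we may assume $p=m+1$, and then take $N=n^2$. The case of large counts gives \eqref{eq:lev} on $(0,\infty)$, with $\eta=\eta_0$. Letting $\lambda\to\infty$ shows that $\inf L=O_p(1)$. The claim on AIC follows from \eqref{eq:oracle}.

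With probability tending to one, all counts are positive. As $\lambda\to0$, the fit then interpolates the first $m$ counts and averages the others, so its residual sum of squares tends to a value that is $O_p(n^2)$. Since $\tau\le m+1$, every $\lambda$ with $\GCV_{\rm R}(\lambda)\le2\inf\GCV_{\rm R}$ also has $\|y-\hat\mu\|^2=O_p(n^2)$. Thus $|y_i-\hat\mu_i|\le n/2$ for all but $O_p(1)$ indices. A fixed positive fraction of the first $m$ observations satisfy $|y_i-\mu_i|\ge n$, since their standard deviation is $n$. All but $O_p(1)$ of them have $|\hat\mu_i-\mu_i|\ge n/2$, and each of these contributes at least a positive constant to $L(\lambda)$.
\end{proof}

\end{document}
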